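\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\DeclareMathOperator{\Fac}{Fac}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{When the $k$-binomial complexity of a fixed point reaches its factor complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-binomial complexity of an infinite word counts its factors of each length, two factors being identified if every word of length at most $k$ occurs equally often in both as a subsequence. It is an open problem to describe the words for which this function equals the factor complexity. We prove that equality holds, for $k$ large enough, for every fixed point of a primitive morphism with an invertible incidence matrix. This covers all $m$-bonacci words and all irreducible Pisot morphisms. It also settles the question for primitive binary morphisms: an aperiodic fixed point has its $k$-binomial complexity equal to its factor complexity for some $k$ if and only if the determinant is non-zero. The proof attaches a self-similar distribution to each letter and shows that a factor can be recovered from the sum of these distributions.
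\end{abstract}

\maketitle

\section{Introduction}

Much of the combinatorics of a fixed point of a primitive morphism can be read from the incidence matrix. The dominant eigenvector gives the frequencies of the letters, and the next eigenvalues govern the deviations from these frequencies. In this paper, we relate the determinant of this matrix to the problem of recognizing a factor from its subwords, i.e., its subsequences.

\medskip
Two words are \emph{$k$-binomially equivalent} if each word of length at most $k$ occurs as a subword the same number of times in both. The classical reconstruction problem asks for the least $k$ such that distinct words of length $n$ are never equivalent. This number is $\mathcal{O}(\sqrt n)$ by a result of Krasikov and Roditty \cite{KR}, and Dud\'ik and Schulman \cite{DS} showed that it is at least $\exp(c\sqrt{\log n})$. For the factors of one infinite word $\bx$, a single value of $k$ may suffice for all lengths. This happens exactly when the \emph{$k$-binomial complexity} of $\bx$, introduced by Rigo and Salimov \cite{RS}, is equal to its factor complexity.

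\medskip
Few words are known to have this property. It holds with $k=2$ for Sturmian words \cite{RS} and, by a computer-assisted proof of Lejeune, Rigo and Rosenfeld \cite{LRR}, for the Tribonacci word. These authors conjectured that the same is true for all Arnoux--Rauzy words. Vivion \cite{Viv} obtained the case $k=2$ for four further families, among them balanced words and hypercubic billiard words. He points out that these families all generalize Sturmian words, and that a characterization is an open problem. Rigo, Stipulanti and Whiteland \cite{RSW} showed that images of Sturmian words under powers of the Thue--Morse morphism give examples that need larger values of $k$. In the other direction, they proved that all binomial complexities of a fixed point are bounded when the incidence matrix has rank one.

\medskip
We treat the matrices of full rank, and prove that some $k$ always separates the factors. To our knowledge, no general criterion of this kind was available, and the existence of $k$ was not known for the $m$-bonacci words with $m\ge4$. Over two letters the rank is one or two, so we get a complete answer for primitive morphisms. Our proof uses compactness and gives no value for $k$. In particular, it says nothing about the case $k=2$ of \cite{LRR}.

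\medskip
In Section~\ref{sec:basics}, we state the results and replace binomial coefficients by power sums of positions. In Section~\ref{sec:dist}, we attach to each factor a distribution on the real line, whose moments are determined by these power sums and which behaves simply under the morphism. Section~\ref{sec:rigid} shows that this distribution determines the factor locally. The two ends of a factor require an estimate, given in Section~\ref{sec:ends}. The main theorem is proved in Section~\ref{sec:proof}, and its consequences are collected in Section~\ref{sec:cons}.

\section{Basics}\label{sec:basics}

Let $A$ be an alphabet with $d\ge2$ letters. The \emph{incidence matrix} $M$ of a morphism $\sigma:A^*\to A^*$ has entries $M_{a,b}=|\sigma(b)|_a$. The morphism is \emph{primitive} if some power of $M$ is positive. We call it \emph{nonsingular} if $\det M\neq0$.

\subsection{Binomial equivalence and binomial complexity}

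We write $\binom{u}{z}$ for the number of occurrences of $z$ as a subword of $u$. A \emph{factor} is a subword made of consecutive letters. The set of factors of length $n$ of an infinite word $\bx$ is $\Fac_n(\bx)$, and $p_\bx(n)=\#\Fac_n(\bx)$.

\begin{definition}[Binomial complexity]
We write $u\sim_k v$ if $\binom{u}{z}=\binom{v}{z}$ for all words $z$ with $|z|\le k$. The \emph{$k$-binomial complexity} of $\bx$ is the function $b_{\bx,k}(n)=\#(\Fac_n(\bx)/\!\sim_k)$.
\end{definition}

Clearly $b_{\bx,k}\le b_{\bx,k+1}\le p_\bx$. Hence an equality $b_{\bx,k}=p_\bx$ persists for all larger $k$.

\subsection{Known results and main statement}

A morphism is \emph{Parikh-collinear} if its incidence matrix has rank at most one.

\begin{theorem}\cite{RSW}\label{the:collinear}
If $\bx$ is a fixed point of a Parikh-collinear morphism, then $b_{\bx,k}$ is bounded for every $k$.
\end{theorem}

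Our main result describes the opposite extreme.

\begin{theorem}\label{the:main}
Let $\bx$ be a fixed point of a primitive nonsingular morphism. There exists $k$ such that no two distinct factors of $\bx$ are $k$-binomially equivalent. Otherwise stated, $b_{\bx,k}=p_\bx$.
\end{theorem}

Until the end of Section~\ref{sec:proof}, we fix such a morphism $\sigma$ and a fixed point $\bx$. Like every fixed point of a primitive morphism, $\bx$ is uniformly recurrent. We need one further classical fact.

\begin{theorem}\cite{Mos}\label{the:mosse}
If a fixed point of a primitive morphism is not periodic, then there is an integer $e$ such that none of its factors has the form $z^e$ with $z$ non-empty.
\end{theorem}

\subsection{Basic facts about power sums}

Let $\lambda>1$ be the dominant eigenvalue of $M$. A positive left eigenvector gives each letter a length $\ell(a)$. We extend $\ell$ additively to words, so that $\ell(\sigma(w))=\lambda\,\ell(w)$. We normalize it by $\min_a\ell(a)=1$ and set $\ell^+=\max_a\ell(a)$. For $w=w_1\cdots w_n$, we write $w_{<i}=w_1\cdots w_{i-1}$.

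\begin{definition}[Power sums]
For a word $w$ and a letter $a$, let $\mu_w^a$ be the sum of the Dirac masses at the points $\ell(w_{<i})$ with $w_i=a$. Its moments are
$$S_{a,m}(w)=\sum_{i\,:\,w_i=a}\ell(w_{<i})^m,\qquad m\ge0 .$$
We write $u\approx_k v$ if $S_{a,m}(u)=S_{a,m}(v)$ for all $a\in A$ and all $m<k$.
\end{definition}

If $u\approx_1v$, then $|u|=|v|$ and $\ell(u)=\ell(v)$. The measures $\mu_w^a$ determine $w$, and a finitely supported measure is determined by its moments. Hence two given distinct words are inequivalent for $\approx_k$ once $k$ is large.

\begin{lemma}\label{lem:power}
If $u\sim_kv$, then $u\approx_kv$.
\end{lemma}

\begin{proof}
Expand $\ell(w_{<i})^m$ as a sum over $m$-tuples of positions less than $i$, and group the tuples according to the set of their entries. The contribution of a set is a number $c_m(z)$ that depends only on $m$ and on the subword $z$ read at these positions. Thus
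$$S_{a,m}(w)=\sum_{|z|\le m}c_m(z)\binom{w}{za}.\qedhere$$
\end{proof}

So Theorem~\ref{the:main} follows from the next statement, which uses only $dk$ numbers to separate the factors.

\begin{theorem}\label{the:power}
There exists $k$ such that $u\approx_kv$ implies $u=v$ for all factors $u,v$ of $\bx$.
\end{theorem}

The periodic case is easy. Suppose that $\bx$ has least period $q$. Two distinct factors of the same length at least $q$ can be written $y^my'$ and $z^mz'$. Here $m\ge1$, the words $y\ne z$ have length $q$, and $y',z'$ are their prefixes of some length less than $q$. There are finitely many choices for $(y,y',z,z')$. For each of them, some power sum separates the two words when $m=1$. Since this power sum is a polynomial in $m$, it separates them for all but finitely many $m$. Only finitely many pairs of factors remain, and we increase $k$ to separate them too.

From now on, $\bx$ is not periodic and $e$ is given by Theorem~\ref{the:mosse}.

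\section{Distributions attached to the letters}\label{sec:dist}

For a smooth function $\psi$ and an interval $I$, we set $\|\psi\|_{m,I}=\max_{i\le m}\sup_I|\psi^{(i)}|$. Suppose that each letter $a$ comes with a linear map $\theta_a$ defined on smooth functions. For a word $w$, we place these maps at the positions of the letters:
$$\theta_w(\psi)=\sum_{i=1}^{|w|}\theta_{w_i}\bigl(\psi(\ell(w_{<i})+\cdot)\bigr).$$

\begin{example}
Let $\theta_a$ be integration over $[0,\ell(a)]$. Then $\theta_{\sigma(a)}(\psi(\cdot/\lambda))=\lambda\,\theta_a(\psi)$, so this family is self-similar. It is of no use to us, because $\theta_w$ depends only on $\ell(w)$. We need a self-similar family that accounts for all eigenvalues of $M$.
\end{example}

For eigenvalues of modulus greater than $1$, such families are the finitely additive measures studied by Bufetov and Solomyak \cite{BS}. Smaller eigenvalues require distributions of higher order. They solve a matrix refinement equation of the kind met in wavelet theory \cite{HC}, and similar objects occur for pseudo-Anosov maps \cite{FGL}. We give a direct construction. It is the only place where we use that $\det M\ne0$.

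\begin{proposition}\label{pro:theta}
There exist a finite-dimensional complex normed space $\cV$, an invertible linear map $L:\cV\to\cV$, an integer $r$, a constant $C$ and linear maps $\theta_a:C^\infty(\RR)\to\cV$ such that
\begin{enumerate}[\rm(a)]
\item $\|\theta_a(\psi)\|\le C\|\psi\|_{r,[0,\ell(a)]}$;
\item $\theta_{\sigma(a)}(\psi(\cdot/\lambda))=L\,\theta_a(\psi)$;
\item the vectors $\theta_a(1)$, $a\in A$, are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu>0$ be the least modulus of an eigenvalue of $M$. Choose $r\ge1$ such that $\lambda^{-r}\max_a|\sigma(a)|<\nu$. Let $X$ be the Banach space of families $\Phi=(\Phi_a)_{a\in A}$, where $\Phi_a$ is a continuous linear form on $C^r([0,\ell(a)])$. Define $\Gamma:X\to X$ by
$$(\Gamma\Phi)_a(\psi)=\Phi_{\sigma(a)}(\psi(\cdot/\lambda)).$$
The families vanishing on all polynomials of degree less than $r$ form a closed invariant subspace $X_0$ of finite codimension. By Taylor's formula,
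$$\max_a\,\sup\{|\Phi_a(\psi)| : |\psi^{(r)}|\le1\}$$
is an equivalent norm on $X_0$. For this norm, the restriction of $\Gamma$ to $X_0$ has norm at most $\lambda^{-r}\max_a|\sigma(a)|<\nu$.

Let $\pi$ be the factor of the characteristic polynomial of $\Gamma$ on $X/X_0$ formed by the roots of modulus at least $\nu$. Then $\pi(\Gamma)$ is invertible on $X_0$. Hence $Y=\ker\pi(\Gamma)$ projects bijectively onto the kernel of $\pi(\Gamma)$ in $X/X_0$, which is the sum of the generalized eigenspaces for these roots. In particular, $Y$ is finite-dimensional and $\Gamma$ is invertible on $Y$.

The map $\Phi\mapsto(\Phi_a(1))_{a\in A}$ is onto $\CC^A$ and vanishes on $X_0$. It carries $\Gamma$ to right multiplication by $M$. Since $M$ has no eigenvalue of modulus less than $\nu$, the map vanishes on the remaining generalized eigenspaces of $X/X_0$. Thus it sends $Y$ onto $\CC^A$.

Let $\cV$ be the dual of $Y$, let $L$ be the transpose of $\Gamma|_Y$, and let $\theta_a(\psi)$ be the form $\Phi\mapsto\Phi_a(\psi)$. Properties (a) and (b) are immediate, and (c) is the surjectivity just proved.
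\end{proof}

If $P$ is a polynomial, then $t\mapsto\theta_a(P(t+\cdot))$ is a polynomial of degree at most $\deg P$. Consequently,
\begin{equation}\label{eq:moments}
u\approx_kv\ \text{ and }\ \deg P<k\quad\Longrightarrow\quad\theta_u(P)=\theta_v(P).
\end{equation}

We now draw factors on the real line, at various scales.

\begin{definition}[Patch]
Let $w$ be a non-empty factor of $\bx$, let $t\in\RR$ and let $j\ge0$ be an integer. The \emph{patch} $U=[w,t,j]$, of \emph{level} $j$, consists of $|w|$ consecutive \emph{tiles}. The $i$th tile is the closed interval of length $\lambda^{-j}\ell(w_i)$ starting at $t+\lambda^{-j}\ell(w_{<i})$, labelled by $w_i$. The union of the tiles is the \emph{support} of $U$, and $U$ \emph{covers} the subsets of its support. The \emph{subdivision} of $U$ is $[\sigma(w),t,j+1]$. The \emph{distribution} of $U$ is
$$\Theta_U(\psi)=L^{-j}\,\theta_w\bigl(\psi(t+\lambda^{-j}\,\cdot)\bigr).$$
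\end{definition}

Equal tiles are understood to have equal labels. The distribution $\Theta_U$ is a sum over the tiles of $U$. By (a), only the tiles meeting the support of $\psi$ contribute to $\Theta_U(\psi)$. By (b), \emph{subdivision does not change the distribution}. For $0\le n\le j$, dilating $U$ by $\lambda^n$ gives the patch $\widehat U=[w,\lambda^nt,j-n]$, and
\begin{equation}\label{eq:zoom}
\Theta_U(\psi(\lambda^n\,\cdot))=L^{-n}\,\Theta_{\widehat U}(\psi).
\end{equation}

Since $\bx=\sigma^j(\bx)$ and $\bx$ is recurrent, every patch of level $j$ is part of the $j$th subdivision of a patch of level $0$. We call the latter an \emph{ancestor}. It can be chosen to cover any given bounded interval. No uniqueness of ancestors will be needed.

\begin{lemma}\label{lem:period}
Let $U$ be a patch covering a compact interval $J$, and let $h\ne0$. If translation by $h$ maps every tile of $U$ meeting $J$ onto a tile of $U$, then $|J|<e|h|$.
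\end{lemma}

\begin{proof}
We may assume $h>0$, the other case being symmetric. Let $t$ be the left end of a tile containing $\min J$. The tiles in $[t,t+h]$ spell a non-empty word $z$. If $t+mh\le\max J$, then all tiles in $[t,t+mh]$ meet $J$, so the tiles in $[t,t+(m+1)h]$ spell $z^{m+1}$. If $|J|\ge eh$, we can take $m=e-1$, which is impossible.
\end{proof}

\section{Recovering a patch from its distribution}\label{sec:rigid}

This section shows that two patches with the same distribution on an interval agree there after enough subdivisions. The main point is that the difference of the two patches is periodic. The argument for this goes back to Szeg\H{o}'s theorem on sequences with finitely many values. Related arguments for tilings of the line appear in \cite{IK,KL}.

Let $T=[w,t,0]$ and $T'$ be two patches of level $0$. Let $\mu_T^a$ be the translate of $\mu_w^a$ by $t$, and set $D^a=\mu_T^a-\mu_{T'}^a$. In terms of convolution, $\Theta_T-\Theta_{T'}=\sum_a\theta_a*D^a$. Put $c=d\ell^++1$.

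\begin{lemma}\label{lem:kernel}
There is a smooth function $\kappa$, supported in $[0,c]$ and of integral $1$, with the following property. If $\Theta_T=\Theta_{T'}$ on an interval $(\alpha,\alpha')$, then $\kappa*D^a=0$ on $(\alpha+c,\alpha')$ for every letter $a$.
\end{lemma}

\begin{proof}
By (c), there are linear forms $f_b$ on $\cV$ such that the matrix $(f_b(\theta_a(1)))_{b,a}$ is the identity. The scalar distributions $f_b\circ\theta_a$ are supported in $[0,\ell^+]$. Their determinant for the convolution product is supported in $[0,d\ell^+]$ and has total mass $1$. Let $\kappa$ be its convolution with a smooth function of integral $1$ supported in $[0,1]$. For every $b$, we have $\sum_a(f_b\circ\theta_a)*D^a=0$ on $(\alpha,\alpha')$. Convolving this system with the adjugate matrix and with the smooth function gives the result.
\end{proof}

\begin{lemma}\label{lem:propagate}
Let $E$ be a finite combination of Dirac masses such that $\kappa*E=0$ on $(\alpha,\alpha')$. If $E$ has no atom in some interval $[t,t+c]\subset(\alpha,\alpha'-c)$, then it has no atom in $(\alpha,\alpha'-c)$.
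\end{lemma}

\begin{proof}
Let $s_0$ and $s_1$ be the least and greatest points of the support of $\kappa$. Let $t_1$ be the first atom to the right of $t+c$, if there is one. For $y$ near $t_1+s_0$, we have $(\kappa*E)(y)=E(\{t_1\})\,\kappa(y-t_1)$. This function does not vanish identically near $t_1+s_0$. Hence $t_1+s_0\ge\alpha'$, and $t_1\ge\alpha'-c$. The same argument near $t_2+s_1$, where $t_2$ is the last atom to the left of $t$, gives $t_2\le\alpha$.
\end{proof}

\begin{lemma}\label{lem:common}
There is a constant $N$ with the following property. If two patches $T,T'$ of level $0$ cover an open interval of length $N$ and have the same distribution on it, then they have a common tile inside this interval.
\end{lemma}

\begin{proof}
Take the interval to be $(0,N)$. The constants $C_1,C_2$ below do not depend on $T$, $T'$ or $N$.

Let $F^a(t)=D^a((-\infty,t])$, which is an integer. By Lemma~\ref{lem:kernel}, $\kappa*F^a$ is constant on $(c,N)$. Tiles have length at least $1$ and $\kappa$ has integral $1$, so
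$$|(\kappa*F^a)(t)-F^a(t)|\le(c+1)\int|\kappa|.$$
Hence the vector $(F^a(t))_{a\in A}$ takes at most $C_1$ values for $t\in(c,N)$.

Consider, in each of the two patches, the last tile starting at or before $t$. The difference between their right ends is a constant plus $\sum_a\ell(a)F^a(t)$. So it also takes at most $C_1$ values. Now let $t$ be the left end of a tile of $T$. The restriction of $(D^a)_{a\in A}$ to $[t,t+c]$, translated to the origin, is determined by this difference and by a bounded number of labels in each patch. There are thus at most $C_2$ such restrictions.

For $N$ large, two of the first $C_2+1$ left ends of $T$ after $c$ give the same restriction. Call them $t$ and $t+h$, where $0<h\le C_2\ell^+$. The measure $E^a=D^a-D^a(\cdot+h)$ satisfies $\kappa*E^a=0$ on $(c,N-h)$ and has no atom in $[t,t+c]$. By Lemma~\ref{lem:propagate}, it has no atom in $(c,N-h-c)$.

Suppose that no common tile starts in $(c,N-c)$. On this interval, $\mu_T^a$ is then the positive part of $D^a$. Therefore translation by $h$ maps every tile of $T$ meeting $[2c,N-h-2c]$ onto a tile of $T$. Lemma~\ref{lem:period} gives $N-h-4c<eh$, which fails for $N$ large.
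\end{proof}

\begin{proposition}\label{pro:rigid}
Let $T,T'$ be patches of level $0$ that cover an open interval $I$ and have the same distribution on $I$. Let $J\subset I$ be a compact interval. For all large $i$, the $i$th subdivisions of $T$ and $T'$ have the same tiles meeting $J$.
\end{proposition}

\begin{proof}
We may enlarge $J$ so that $|J|>0$. Dilate the $i$th subdivisions by $\lambda^i$. By \eqref{eq:zoom}, we get patches of level $0$ with the same distribution on $\lambda^iI=(\alpha,\alpha')$. By Lemma~\ref{lem:common}, for some $i_0$ the $i_0$th subdivisions have a common tile inside $J$.

For large $i$, the dilation of this tile has length greater than $c$ and lies in $(\alpha+c,\alpha'-c)$. The measures $D^a$ of the dilated $i$th subdivisions have no atom in its interior. By Lemmas~\ref{lem:kernel} and~\ref{lem:propagate}, they have no atom in $(\alpha+c,\alpha'-c)$. For large $i$, this interval contains the left ends of all tiles meeting $\lambda^iJ$.
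\end{proof}

In particular, the distribution of a patch is nowhere constant.

\begin{corollary}\label{cor:nonconstant}
If a patch $T$ of level $0$ covers a non-empty open interval $I$, then $\Theta_T(\psi')\ne0$ for some $\psi\in C_c^\infty(I)$.
\end{corollary}

\begin{proof}
Assume the contrary. Fix an open interval $I'$ whose closure lies in $I$, and a compact interval $J\subset I'$ with $|J|>0$. For all small $h>0$, the patch $T$ and its translate by $h$ have the same distribution on $I'$. Proposition~\ref{pro:rigid} and Lemma~\ref{lem:period} give $|J|<eh$, which is absurd for small $h$.
\end{proof}

We will apply Proposition~\ref{pro:rigid} to limits of patches, in the following form.

\begin{lemma}[Alignment lemma]\label{lem:align}
Let $I$ be a bounded open interval. Let $U_k,U_k'$ be patches of the same level $j_k\to\infty$. Assume that both cover any given compact subset of $I$ when $k$ is large, and that
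$$\Theta_{U_k}(\psi)-\Theta_{U_k'}(\psi)\to0\quad\text{for all }\psi\in C_c^\infty(I).$$
After passing to a subsequence, the following hold.
\begin{enumerate}[\rm(i)]
\item There is a patch $T$ of level $0$ covering $I$ such that $\Theta_{U_k}(\psi)\to\Theta_T(\psi)$ for all $\psi\in C_c^\infty(I)$.
\item There are real numbers $h_k\to0$ such that, for every compact interval $J\subset I$ and all large $k$, translation by $h_k$ maps every tile of $U_k$ meeting $J$ onto a tile of $U_k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact interval containing the closure of $I$ in its interior. Choose ancestors of $U_k$ and $U_k'$ covering it, and keep only their tiles that meet it. Along a subsequence, the resulting patches are $T_k=[w,t_k,0]$ and $T_k'=[w',t_k',0]$, where $w,w'$ are fixed, $t_k\to t$ and $t_k'\to t'$. Set $T=[w,t,0]$ and $T'=[w',t',0]$.

For $\psi\in C_c^\infty(I)$ and large $k$, we have $\Theta_{U_k}(\psi)=\Theta_{T_k}(\psi)$, which tends to $\Theta_T(\psi)$. This proves (i). The same holds for $U_k'$ and $T'$, so $\Theta_T=\Theta_{T'}$ on $I$.

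Let $h_k=(t_k'-t')-(t_k-t)$. Given $J$, apply Proposition~\ref{pro:rigid} to a compact neighborhood of $J$ in $I$, and fix a suitable $i$. For large $k$, translation by $h_k$ maps the tiles of the $i$th subdivision of $T_k$ meeting $J$ onto tiles of the $i$th subdivision of $T_k'$. Subdividing further, down to level $j_k$, gives (ii).
\end{proof}

\section{How to discard the ends of a patch}\label{sec:ends}

A tile of level $j$ carries the factor $L^{-j}$, which may be exponentially large. Inside a patch, the small tiles merge into larger ones and this factor disappears. At the two ends they do not merge. We compensate by using test functions that vanish there to a fixed order.

Choose $\beta\ge0$ with $\|L\|\le\lambda^\beta$ and $\|L^{-1}\|\le\lambda^\beta$, and fix an integer $R\ge\max(r,\beta+1)$. We say that $\psi$ is \emph{flat} at a point if $\psi,\psi',\dots,\psi^{(R-1)}$ vanish at this point.

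\begin{lemma}\label{lem:ends}
There is a constant $C$ with the following property. Let $U$ be a patch of any level, with support $[\alpha,\alpha']$. Let $\psi$ be flat at $\alpha$ and $\alpha'$, and assume that its restriction to $[\alpha,\alpha']$ is supported in an interval of length $H$. Then
$$\|\Theta_U(\psi)\|\le C(H+1)\,\|\psi\|_{R,[\alpha,\alpha']}.$$
\end{lemma}

\begin{proof}
We use the usual prefix--suffix decomposition \cite{DT}. Let $j$ be the level of $U$. Among the tiles of an ancestor of $U$ and of its first $j$ subdivisions, keep those contained in $[\alpha,\alpha']$ whose parent, if they have one, is not. Their subdivisions to level $j$ partition $U$. So $\Theta_U$ is the sum of their distributions.

Write $\|\psi\|$ for $\|\psi\|_{R,[\alpha,\alpha']}$. At most $H+2$ tiles of level $0$ contribute, and each gives $\mathcal{O}(\|\psi\|)$. If a tile of level $i\ge1$ is kept, then its parent contains $\alpha$ or $\alpha'$ in its interior. There are therefore at most $2\max_a|\sigma(a)|$ such tiles, all within distance $\lambda^{1-i}\ell^+$ of an end. On such a tile, Taylor's formula gives $|\psi^{(m)}|=\mathcal{O}(\lambda^{-i(R-m)}\|\psi\|)$ for $m\le R$. By (a), the tile contributes
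$$\mathcal{O}\Bigl(\lambda^{i\beta}\max_{m\le r}\lambda^{-im}\lambda^{-i(R-m)}\|\psi\|\Bigr)=\mathcal{O}(\lambda^{-i}\|\psi\|).$$
Summing over $i$ concludes the proof.
\end{proof}

\section{Separating the factors}\label{sec:proof}

We are now able to prove Theorem~\ref{the:power}. The proof looks at two equivalent factors at two scales. At the scale of their length, they share a factor that covers almost everything. We then zoom in on the longer of the two remaining ends, and find that the shared factor can be extended.

\begin{proof}[Proof of Theorem~\ref{the:power}]
Assume that, for every $k$, there are factors $u\ne v$ with $u\approx_kv$. Their length tends to infinity with $k$. We omit the index $k$ from the notation and pass freely to subsequences. Limits are taken as $k\to\infty$, and implied constants do not depend on $k$.

Choose $j$ such that $\Lambda=\lambda^{-j}\ell(u)$ lies in $[1,\lambda)$. We may assume that $\Lambda\to\Lambda_\infty$. The patches $U=[u,0,j]$ and $U'=[v,0,j]$ both have support $[0,\Lambda]$. Set $\Delta=\Theta_U-\Theta_{U'}$. By \eqref{eq:moments}, $\Delta$ vanishes on polynomials of degree less than $k$.

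We will use the following approximation twice. Let $\psi_0\in C_c^\infty(0,\Lambda_\infty)$, $K\ge R$ and $\delta>0$. Apply the Weierstrass theorem, with $R+1$ derivatives, to $\psi_0(t)\,t^{-K}(\Lambda_\infty-t)^{-K}$ extended by zero. We get a polynomial $Q$, independent of $k$, such that for large $k$
\begin{equation}\label{eq:approx}
\psi(t)=t^K(\Lambda-t)^KQ(t)\quad\text{satisfies}\quad\|\psi-\psi_0\|_{R+1,[0,\Lambda]}\le\delta.
\end{equation}

\medskip\noindent
\emph{1) The two words share a long factor.}
With $\psi_0$ and $\psi$ as in \eqref{eq:approx}, Lemma~\ref{lem:ends} gives
$$\|\Delta(\psi_0)\|=\|\Delta(\psi_0-\psi)\|\le C\delta$$
for large $k$, where $C$ does not depend on $\delta$. Hence $\Delta(\psi_0)\to0$. Apply Lemma~\ref{lem:align} with $I=(0,\Lambda_\infty)$. It provides a patch $T$ and translations $h\to0$.

Consider the maximal block of consecutive tiles of $U$, around the point $\Lambda/2$, whose translates by $h$ are tiles of $U'$. It spells a word $w$, and
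$$u=p\,w\,s,\qquad v=p'\,w\,s',\qquad h=\lambda^{-j}(\ell(p')-\ell(p)).$$
Set
$$\eta=\lambda^{-j}\max\{\ell(p),\ell(p'),\ell(s),\ell(s')\}.$$
We have $|h|\le\eta$, and $\eta\to0$ by Lemma~\ref{lem:align}(ii). Since $u\ne v$, we also have $\eta\ge\lambda^{-j}$. Define $\varepsilon=\lambda^{-n}$ by $\varepsilon/\lambda<\eta\le\varepsilon$. Then $n\le j$ and $\varepsilon\to0$.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Let $\psi$ be a polynomial of degree less than $k$ that is flat at $0$ and $\Lambda$. Split it into a left, a middle and a right part:
$$\psi_1(t)=\chi(t/\varepsilon)\,\psi(t),\qquad\psi_3(t)=\chi((\Lambda-t)/\varepsilon)\,\psi(t),\qquad\psi_2=\psi-\psi_1-\psi_3.$$
The function $\psi_2$ is supported in $[3\varepsilon,\Lambda-3\varepsilon]$, and $\psi_2(\cdot+h)$ in $[2\varepsilon,\Lambda-2\varepsilon]$. Only tiles of the common block meet these intervals, so $\Theta_{U'}(\psi_2)=\Theta_U(\psi_2(\cdot+h))$. From $\Delta(\psi)=0$, we get
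\begin{equation}\label{eq:split}
\Delta(\psi_1)+\Delta(\psi_3)=h\,\Theta_U(g),\qquad\text{where }g(t)=\int_0^1\psi_2'(t+yh)\,dy.
\end{equation}
The function $g$ vanishes near $0$ and $\Lambda$. By \eqref{eq:zoom} and Lemma~\ref{lem:ends},
\begin{equation}\label{eq:endbounds}
\begin{aligned}
\|\Delta(\psi_1)\|&=\mathcal{O}\bigl(\varepsilon^{-\beta}\,\|\psi(\varepsilon\,\cdot)\|_{R,[0,4]}\bigr),\\
\|\Delta(\psi_3)\|&=\mathcal{O}\bigl(\varepsilon^{-\beta}\,\|\psi(\Lambda-\varepsilon\,\cdot)\|_{R,[0,4]}\bigr).
\end{aligned}
\end{equation}

\medskip\noindent
\emph{2) The translation $h$ is negligible.}
We claim that
\begin{equation}\label{eq:hsmall}
h=\mathcal{O}(\varepsilon^m)\quad\text{for every fixed }m.
\end{equation}
By Corollary~\ref{cor:nonconstant}, there is $\psi_0\in C_c^\infty(0,\Lambda_\infty)$ with $\Theta_T(\psi_0')\ne0$. Fix $K\ge R+2$ and a small $\delta>0$, and take $\psi$ as in \eqref{eq:approx}. By \eqref{eq:endbounds}, the left-hand side of \eqref{eq:split} is $\mathcal{O}(\varepsilon^{K-\beta})$.

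Moreover, $\|\psi_1+\psi_3\|_{R+1,[0,\Lambda]}=\mathcal{O}(\varepsilon^{K-R-1})$ tends to $0$. So $\|\psi_2-\psi_0\|_{R+1,\RR}\le2\delta$ for large $k$. As $h\to0$, we get $\|g-\psi_0'\|_{R,\RR}\le3\delta$ for large $k$. Lemma~\ref{lem:ends} then gives $\|\Theta_U(g)-\Theta_U(\psi_0')\|\le C\delta$, with $C$ independent of $\delta$ and $K$. Recall that $\Theta_U(\psi_0')\to\Theta_T(\psi_0')\ne0$. If $\delta$ is small enough, then $\|\Theta_U(g)\|$ stays bounded away from $0$. Thus $h=\mathcal{O}(\varepsilon^{K-\beta})$, and \eqref{eq:hsmall} follows because $K$ is arbitrary.

\medskip
We may now assume that the maximum defining $\eta$ is attained by $p$ or $p'$. The other case is the same with the two ends exchanged. Along a subsequence, $j-n$ either is bounded or tends to infinity.

\medskip\noindent
\emph{3) The case where $j-n$ is bounded.}
The words $p,p',s,s'$ have bounded length, so we may assume that they are fixed. By \eqref{eq:hsmall}, the fixed number $\ell(p')-\ell(p)=\lambda^jh$ tends to $0$, so it is $0$. Thus $p$ and $p'$ are both non-empty. By maximality of the block, they end with different letters.

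Set $y=\ell(pw)$, which tends to infinity. The measure $\mu_u^a-\mu_v^a$ is the sum of $\mu_p^a-\mu_{p'}^a$ and of the translate of $\mu_s^a-\mu_{s'}^a$ by $y$. Let $P$ be a polynomial and let $K=\deg P+1$. For large $k$, the polynomial $P(t)(1-t/y)^K$ has integral $0$ against $\mu_u^a-\mu_v^a$. The part coming from $s$ and $s'$ is $\mathcal{O}(1/y)$. In the limit, $P$ has integral $0$ against $\mu_p^a-\mu_{p'}^a$. This holds for all $P$ and all $a$. Hence $p=p'$, a contradiction.

\medskip\noindent
\emph{4) The case where $j-n\to\infty$.}
Let $\widehat U=[u,0,j-n]$ and $\widehat U'=[v,0,j-n]$, and set $\widehat\Delta=\Theta_{\widehat U}-\Theta_{\widehat U'}$. Fix a polynomial $P$ divisible by $t^R$ and an integer $K>\deg P+2\beta$. We apply \eqref{eq:split} to
$$\psi(t)=P(t/\varepsilon)\,(1-t/\Lambda)^K.$$
The norm $\|g\|_{R,\RR}$ is bounded by a fixed power of $1/\varepsilon$. By Lemma~\ref{lem:ends} and \eqref{eq:hsmall}, the right-hand side of \eqref{eq:split} is $\mathcal{O}(\varepsilon^m)$ for every $m$. By \eqref{eq:endbounds}, $\|\Delta(\psi_3)\|=\mathcal{O}(\varepsilon^{K-\deg P-\beta})$. So the same bound holds for $\Delta(\psi_1)$. Using \eqref{eq:zoom} and $\|L^n\|\le\varepsilon^{-\beta}$, we obtain
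$$\widehat\Delta\bigl(\chi(t)P(t)(1-\varepsilon t/\Lambda)^K\bigr)=L^n\Delta(\psi_1)\longrightarrow0.$$
The factor $(1-\varepsilon t/\Lambda)^K$ tends to $1$ on $[0,4]$, together with its derivatives. Hence $\widehat\Delta(\chi P)\to0$ by Lemma~\ref{lem:ends}.

Every $\phi\in C_c^\infty(0,3)$ satisfies $\phi=\chi\phi$ and is a limit, for the norm $\|\cdot\|_{R,[0,4]}$, of polynomials divisible by $t^R$. By Lemma~\ref{lem:ends} again, $\widehat\Delta(\phi)\to0$. We can thus apply Lemma~\ref{lem:align} with $I=(0,3)$. It gives $h'\to0$ such that, for large $k$, translation by $h'$ maps every tile of $\widehat U$ meeting
$$J=[1/(2\lambda),\,5/2]$$
onto a tile of $\widehat U'$.

On the other hand, translation by $\widehat h=h/\varepsilon$ maps the block $w$ of $\widehat U$ onto the block $w$ of $\widehat U'$, and $\widehat h\to0$ by \eqref{eq:hsmall}. Both blocks cover $[1,3]$. So, for large $k$, translation by $h'-\widehat h$ maps every tile of $\widehat U'$ meeting $[3/2,2]$ onto a tile of $\widehat U'$. Since $h'-\widehat h\to0$, Lemma~\ref{lem:period} forces $h'=\widehat h$ for large $k$.

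The two blocks start at points $z$ and $z+\widehat h$, and the larger of these is $\eta/\varepsilon\in(1/\lambda,1]$. Hence $z\in J$ for large $k$. So $p$ is non-empty and its last tile meets $J$. The translate of this tile by $\widehat h=h'$ is a tile of $\widehat U'$. This contradicts the maximality of the block.
\end{proof}

Together with Lemma~\ref{lem:power}, this proves Theorem~\ref{the:main}.

\section{Some consequences}\label{sec:cons}

Over two letters, the determinant decides between the two extreme behaviors.

\begin{corollary}
Let $\bx$ be an aperiodic fixed point of a primitive binary morphism with incidence matrix $M$. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\det M\ne0$;
\item $b_{\bx,k}=p_\bx$ for some $k$;
\item $b_{\bx,k}$ is unbounded for some $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{the:main} shows that (1) implies (2). The factor complexity of an aperiodic word is unbounded, so (2) implies (3). If $\det M=0$, then the morphism is Parikh-collinear, and Theorem~\ref{the:collinear} excludes (3).
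\end{proof}

The \emph{$m$-bonacci word} is the fixed point of the morphism $0\mapsto01$, $1\mapsto02$, \dots, $m-1\mapsto0$. For a letter $a$, define $\sigma_a$ by $\sigma_a(a)=a$ and $\sigma_a(b)=ab$ for $b\ne a$. If every letter occurs in $a_1\cdots a_n$, then $\sigma_{a_1}\circ\cdots\circ\sigma_{a_n}$ is primitive. An \emph{Arnoux--Rauzy word with periodic directive sequence} is a word with the same factors as the fixed point of such a product.

\begin{corollary}
We have $b_{\bx,k}=p_\bx$ for all large $k$ if $\bx$ is
\begin{enumerate}[\rm(1)]
\item the $m$-bonacci word, for any $m\ge2$;
\item an Arnoux--Rauzy word with periodic directive sequence, over any alphabet;
\item a fixed point of a primitive morphism whose characteristic polynomial is irreducible over $\mathbb{Q}$, for instance an irreducible Pisot morphism.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first two cases the determinant is $\pm1$. In the third, an irreducible polynomial of degree at least $2$ does not vanish at $0$.
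\end{proof}

We end with two examples that mark the limits of Theorem~\ref{the:main}.

\begin{example}
The integer $k$ cannot be bounded in terms of the alphabet. Let $\varphi$ be the Thue--Morse morphism $0\mapsto01$, $1\mapsto10$. Ochsenschl\"ager \cite{Och} showed that $\varphi^k(0)\sim_k\varphi^k(1)$; see \cite{LLR} for a proof. For $k\ge1$, the morphism
$$0\mapsto\varphi^k(0)\,0,\qquad1\mapsto\varphi^k(1)\,1$$
is primitive and has determinant $2^k+1$. Its fixed points contain both $\varphi^k(0)$ and $\varphi^k(1)$, so their $k$-binomial complexity differs from their factor complexity.
\end{example}

\begin{example}
Over three letters, a non-zero determinant is not necessary. The primitive morphism $a\mapsto ab$, $b\mapsto c$, $c\mapsto ab$ is singular. Its fixed point codes the successive factors of length $2$ of the Fibonacci word, so it has $n+2$ factors of each length $n\ge1$. By \cite[Theorem~1]{Viv}, its $2$-binomial complexity equals its factor complexity.
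\end{example}

We do not know a criterion when the rank of $M$ lies strictly between $1$ and $d$. It would also be interesting to bound the least suitable $k$ effectively in terms of the morphism.

\end{document}
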